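\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\O{\Omega}
\def\S{\Sigma}
\def\e{\epsilon}
\def\n{\nabla}
\def\p{\partial}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\bn{\overline\nabla}
\def\bd{\overline\Delta}
\def\<{\langle}
\def\>{\rangle}
\def\T{\mathcal T}
\def\cH{\mathcal H}
\def\Lie{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\begin{document}
\title[The optimal Heintze--Karcher inequality]{The optimal Heintze--Karcher inequality on sub-static manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

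\begin{abstract}
We determine the best constant in the Heintze--Karcher inequality of Li and Xia on every sub-static manifold with non-degenerate horizons. It is the torsional rigidity of the Jacobi operator of the horizons. It exceeds the constants of Li--Xia, Wang--Wang and Fogagnolo--Pinamonti unless the normal Ricci curvature is constant on each horizon. We assume neither a curvature condition on the horizons nor continuity of $\bn^2V/V$.

We then classify the cases of equality. Besides warped products, they contain an infinite-dimensional family of metrics of the same form as the C-metric. We also prove a Minkowski inequality with the same horizon term, and an Alexandrov theorem in manifolds which need not be warped products.
\end{abstract}

\maketitle

\section{Introduction}

Ros \cite{Ros} used Reilly's formula \cite{Re} to bound the volume of a mean convex domain with nonnegative Ricci curvature by the integral of $1/H$ over its boundary. Brendle \cite{Br} found a weighted form of this Heintze--Karcher inequality in sub-static warped products, where the horizon contributes an additional term. Li and Xia \cite{LX}, building on \cite{QX}, extended the inequality to general sub-static manifolds through a weighted Reilly formula. Their horizon term was enlarged by Fogagnolo and Pinamonti \cite{FP}, and Borghini, Fogagnolo and Pinamonti \cite{BFP} showed that equality in the enlarged inequality forces a warped product structure. In this paper we find the largest possible horizon term.

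We begin with the setting and the definition of this term. Next we state the inequality, its cases of equality and its optimality. Theorems of Alexandrov and Minkowski type come last.

\begin{defi}\label{def sub}
Let $(M^n,\bar g)$, $n\ge3$, be a smooth connected Riemannian manifold, possibly with boundary. Let $V\in C^\infty(M)$ be positive in the interior, with $V=0$ and $dV\ne0$ on $\p M$. The triple $(M,\bar g,V)$ is \emph{sub-static} if
\[
VQ:=\bd V\,\bar g-\bn^2V+V\Ric\ge0 .
\]
Let $N$ be a compact, possibly empty, union of components of $\p M$. A compact connected smooth domain $\O\subset M$ \emph{encloses} $N$ if $\p\O=\S\sqcup N$, where $\S$ is a nonempty closed hypersurface in the interior of $M$.
\end{defi}

Let $r$ be the distance from $N$, and let $h_N$ and $H_N$ be the second fundamental form and the mean curvature of $N$ with respect to $\p_r$. On $N$ we put
\[
\k=|\bn V|,\qquad q=-|h_N|^2-\Ric(\p_r,\p_r),\qquad L=-\Delta+q .
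\]
Thus $\k$ is the surface gravity and $L$ is the Jacobi operator. Set
\[
J(z)=\int_N\k\,\big(2z-|\n z|^2-qz^2\big)\,dA,
\]
and define the \emph{torsional rigidity} of $N$ by
\begin{equation}\label{def T}
\T(N)=\sup\big\{J(z):\ z\in W^{1,2}(N),\ H_Nz=0\text{ a.e.}\big\}\in[0,\infty],
\end{equation}
with $\T(\emptyset)=0$. The main case is that of a minimal $N$. Then $\k$ is locally constant, $\T(N)$ is finite exactly when $N$ is strictly stable, and in that case
\begin{equation}\label{T min}
\T(N)=\int_N\k\varphi\,dA,\qquad\text{where }L\varphi=1;
\end{equation}
see Section \ref{sec 2}.

The extremal metrics and potentials have the form
\begin{equation}\label{model}
\bar g=\frac{dt^2+\g}{(a(t)+b(x))^2},\qquad V=-\frac{a'(t)}{a(t)+b(x)},\qquad a+b>0,
\end{equation}
where $\g$ is a metric and $b$ is a function on a closed connected $(n-1)$-manifold, both independent of $t$.

\begin{defi}\label{def model}
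A domain $\O$ enclosing $N$ is a \emph{model domain} if \eqref{model} holds under one of the following identifications, with $\S=\{t=t_1\}$.
\begin{itemize}
\item[(M1)] $N$ is nonempty and connected, $\O=[0,t_1]\times N$, and $N=\{t=0\}$.
\item[(M2)] $N=\emptyset$, $\O\setminus\{p\}=(-\infty,t_1]\times\mathbb S^{n-1}$ for an interior point $p$, $\g$ is round, and $b$ is the restriction of an affine function on $\mathbb R^n$.
\end{itemize}
\end{defi}

For constant $b$, \eqref{model} is a warped product $dr^2+\l(r)^2\g$ with $V=\l'$. For $n=3$ and nonconstant $b$, it has the form of a time slice of the C-metric \cite{KW}, which describes an accelerating black hole. The vacuum C-metric has conical singularities, but smooth sub-static examples exist in every dimension; see Section \ref{sec 6}.

\begin{theo}[Heintze--Karcher type inequality]\label{HK}
Let $(M^n,\bar g,V)$ be sub-static and let $\O$ enclose $N$. Suppose that $H>0$ on $\S$. Then $\T(N)<\infty$ and
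\begin{equation}\label{HK ineq}
n\int_\O V\,d\O+(n-1)\T(N)\le(n-1)\int_\S\frac VH\,dA .
\end{equation}
Equality holds if and only if $\O$ is a model domain. In particular, the inequality is strict if $N$ or $\S$ is disconnected, or if $N$ is not totally geodesic.
\end{theo}

There is no sub-static manifold on which the horizon term can be increased.

\begin{theo}[Optimality]\label{opt}
For every sub-static triple and every $N$ as in Definition \ref{def sub},
\[
\inf_\O\left\{(n-1)\int_\S\frac VH\,dA-n\int_\O V\,d\O\right\}=(n-1)\T(N).
\]
Here $\O$ ranges over the domains enclosing $N$ for which $\S$ is connected and has $H>0$, and $\inf\emptyset=\infty$.
\end{theo}

We compare these statements with the earlier ones.

\begin{rema}\
\begin{itemize}
\item[(i)] In \cite[Theorem 1.3]{LX} and \cite[Theorem 3.6]{FP}, $N$ is minimal and the proofs use the continuity of $\bn^2V/V$ up to $N$. (This continuity gives $dV\neq0$ on $N$ by Hopf's lemma.) In \cite{LX} it is further assumed that $q>0$. Theorem \ref{HK} needs none of these three conditions.

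\item[(ii)] Let $N$ be minimal and connected. Divided by $(n-1)\k$, the horizon terms of \cite{LX}, of \cite{FP} and of \eqref{HK ineq} are, in this order,
\[
\frac{|N|}{\max_Nq}\ \le\ \frac{|N|^2}{\int_Nq}\ \le\ \int_N\varphi .
\]
The middle term is what \eqref{def T} gives for constant $z$. Since $\varphi$ is the only maximizer of $J$, both inequalities are strict unless $q$ is constant. For several horizons one adds up the terms.

\item[(iii)] The equation for $\varphi$ appears in the work of Wang and Wang \cite{WW} on static manifolds with $q>0$. They state the first term in (ii), and their proof gives $|N|\min_N\varphi$. This is also smaller than $\int_N\varphi$ unless $q$ is constant.

\item[(iv)] The warped products of \cite[Theorem 1.1]{BFP}, obtained there when $\bn^2V/V$ is H\"older continuous, are the domains (M1) with constant $b$. For nonconstant $b$ the inequality of \cite{FP} is strict. When $N=\emptyset$, the arXiv version of \cite[Theorem 3.1]{BFP} lists only radial potentials. Nonconstant $b$ must be allowed here too, as the off-center geodesic balls in $\mathbb H^n$ with the standard potential show.
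\end{itemize}
\end{rema}

Suppose that $N$ is minimal and that there is a conformal vector field $X$ with
\begin{equation}\label{conf}
\Lie_X\bar g=2V\bar g,
\end{equation}
such as $X=\p_t$ in \eqref{model}. Then the horizon term in \eqref{HK ineq} is exactly the flux of $X$ through $N$. Hence the argument of Ros and Brendle for Alexandrov's theorem applies even when $X$ is not closed.

\begin{theo}[Alexandrov type theorem]\label{Alex}
Let $(M^n,\bar g,V)$ be sub-static.
\begin{itemize}
\item[(i)] Let $\O$ enclose a minimal or empty $N$ and carry a vector field satisfying \eqref{conf}. If $H$ is a positive constant on $\S$, then $\O$ is a model domain.
\item[(ii)] Let $M=\{(t,x):x\in N,\ 0\le t<\tau(x)\}$, where $N$ is closed and connected and $\tau:N\to(0,\infty]$ is continuous, and let $\bar g,V$ be given by \eqref{model}. Then a closed connected embedded hypersurface of constant mean curvature in the interior of $M$ either is a slice $\{t\}\times N$, or bounds a domain isometric to a geodesic ball in a space form.
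\end{itemize}
\end{theo}

For constant $b$, part (ii) is the subject of \cite{Br}, \cite[Theorem 1.5]{LX} and \cite{BFP}.

A Minkowski inequality for static convex hypersurfaces was proved in space forms by Xia \cite{Xia}, and in \cite[Theorems 1.7 and 1.8]{LX} when either $N=\emptyset$ or $M$ is a warped product. It holds in general with the same horizon term. Let $\nu$ be the outward unit normal, and write
\[
B=h-\frac{V_\nu}{V}g,\qquad A[w]=V\bn^2w+dV\otimes dw+dw\otimes dV .
\]

\begin{theo}[Minkowski type inequality]\label{Mink}
Let $(M^n,\bar g,V)$ be sub-static and let $\O$ enclose $N$. Suppose that $B\ge0$ on $\S$ and $\int_\S HV>0$. Then $\T(N)<\infty$ and
\begin{equation}\label{Mink ineq}
\left(\int_\S V\,dA\right)^2\ge\left(\frac n{n-1}\int_\O V\,d\O+\T(N)\right)\int_\S HV\,dA .
\end{equation}
Equality holds if and only if there is $w\in C^\infty(\O\setminus N)$ such that $A[w]=\bar g$ and $Vw_\nu$ is constant on $\S$. If $B$ is positive definite at one point, then equality holds if and only if $\O$ is a model domain.
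\end{theo}

The hypothesis in the last sentence is also made in \cite{LX}. Example \ref{ex 3} shows that it cannot be omitted.

Our proofs apply the formula of \cite{LX} to $\O$ with a thin collar of $N$ removed. On the new boundary $B$ is large and positive, so arbitrary Neumann data can be prescribed there. The resulting cross term is absorbed by completing a square, a device taken from Kolesnikov and Milman \cite{KM}, and in the limit it becomes the gradient term of $J$. Degenerate horizons, on which $dV$ vanishes, are not covered. For the weighted Alexandrov--Fenchel inequalities, the remaining topic of \cite{LX}, see the recent papers \cite{Xu,BH}.

Section \ref{sec 2} collects facts about $N$, $\T(N)$ and conformal vector fields. Section \ref{sec 3} proves an inequality containing both \eqref{HK ineq} and \eqref{Mink ineq}. Theorems \ref{HK}, \ref{opt} and \ref{Alex} are proved in Section \ref{sec 4}, and Theorem \ref{Mink} in Section \ref{sec 5}. Section \ref{sec 6} gives examples.

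\section{Notations and preliminaries}\label{sec 2}

Barred operators belong to $(M,\bar g)$, while $g,\n,\Delta$ belong to the hypersurface under consideration. For a unit normal $\nu$ we set $h(Y,Z)=\<\bn_Y\nu,Z\>$ and $H=\tr h$, and $f_\nu$ is the normal derivative of $f$. Measures are usually omitted. The triple $(M,\bar g,V)$ is always sub-static.

\subsection{Geometry near $N$}
On $N_\e=\{r=\e\}$, with mean curvature $H_\e$ taken with respect to $\p_r$, we have
\begin{equation}\label{expand}
V=\k\e+O(\e^2),\quad \p_rV=\k+O(\e),\quad H_\e=H_N+q\e+O(\e^2).
\end{equation}

\begin{lemm}\label{lem N}
We have $H_N\ge0$, and $\n\k=0$ wherever $H_N=0$.
\end{lemm}

\begin{proof}
On $N$ the tensor $P=\bd V\bar g-\bn^2V$ is nonnegative, and $\bn V=\k\p_r$. Hence $P(\p_r,\p_r)=\k H_N$ and $P(\p_r,Y)=-Y(\k)$ for $Y\in TN$. If the first quantity vanishes at a point, so does the second.
\end{proof}

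If $N$ is minimal, then $\k$ is locally constant, and on $N_\e$
\[
\bd V-\bn^2V(\p_r,\p_r)=\Delta V+H_\e\,\p_rV=\k q\e+O(\e^2).
\]
So $q$ is the boundary value of $(\bd V-\bn^2V(\p_r,\p_r))/V$, which is the quantity used in \cite{LX,FP}.

\subsection{Torsional rigidity}
For $m\ge0$, the operator
\[
L_mz=-\k^{-1}\dv(\k\n z)+(q+mH_N)z
\]
is self-adjoint on $L^2(N,\k\,dA)$.

\begin{lemm}\label{lem T}
Suppose $N\ne\emptyset$ and $\T(N)<\infty$. Then for large $m$ the first eigenvalue of $L_m$ is positive, the solution of $L_m\varphi_m=1$ is smooth and positive, and
\[
\limsup_{m\to\infty}\int_N\k\varphi_m\le\T(N).
\]
\end{lemm}

\begin{proof}
Since $H_N\ge0$, the first eigenvalue is nondecreasing in $m$. Suppose it is never positive, and let $z_m\ge0$ be normalized first eigenfunctions. Then $\int\k(|\n z_m|^2+mH_Nz_m^2)$ is bounded. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to a nonzero $z\ge0$ with $H_Nz=0$ and $\int\k(|\n z|^2+qz^2)\le0$. Thus $J(sz)\to\infty$ as $s\to\infty$, a contradiction.

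Hence the first eigenvalue has a positive lower bound for large $m$. Testing with the negative part gives $\varphi_m\ge0$, and the equation excludes a zero minimum. The identity
\[
\int_N\k\big(|\n\varphi_m|^2+(q+mH_N)\varphi_m^2\big)=\int_N\k\varphi_m
\]
bounds $\varphi_m$ in $L^2$, then in $W^{1,2}$, and it bounds $m\int\k H_N\varphi_m^2$. It also gives $\int\k\varphi_m\le J(\varphi_m)$. Every weak limit $z$ of the $\varphi_m$ satisfies $H_Nz=0$, and $J$ is weakly upper semicontinuous. The lemma follows.
\end{proof}

If $N$ is minimal, then $L_m=L$, so $\T(N)<\infty$ implies $L>0$. Conversely, if $L>0$, then $J$ is strictly concave and is maximized by $\varphi=L^{-1}1>0$. This proves \eqref{T min}.

\subsection{Conformal vector fields}

\begin{lemm}\label{lem X}
Let $\O$ enclose $N$, and let $X$ be a smooth vector field on $\O\setminus N$ satisfying \eqref{conf}. Then $X$ extends smoothly to $\O$, and
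\begin{gather}
\int_\S H\<X,\nu\>=(n-1)\int_\S V,\label{Mid}\\
L\<X,\p_r\>+\<X,\n H_N\>=(n-1)\k\quad\text{on }N.\label{Jac}
\end{gather}
If $N$ is minimal or empty and $\T(N)<\infty$, then $\<X,\p_r\>=(n-1)\k\varphi$ on $N$, and
\begin{equation}\label{flux}
\int_\S\<X,\nu\>=n\int_\O V+(n-1)\T(N).
\end{equation}
\end{lemm}

\begin{proof}
As for Killing fields, differentiating \eqref{conf} and permuting the indices expresses $\bn^2X$ as a contraction of the curvature tensor with $X$ plus terms in $dV\otimes\bar g$. So along the $r$-lines the pair $(X,\bn X)$ solves an inhomogeneous linear ODE whose coefficients are smooth up to $r=0$. This gives the extension.

Identity \eqref{Mid} is the integral of $\dv_\S X^\top=(n-1)V-H\<X,\nu\>$.

The flow of $X$ for time $s$ multiplies $\bar g$ by $e^{2sV+O(s^2)}$. By the conformal transformation law, it changes the mean curvature of any hypersurface at the rate $(n-1)V_\nu-VH$. By the variation formula for $H$, this rate equals
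\[
-\big(\Delta+|h|^2+\Ric(\nu,\nu)\big)\<X,\nu\>+\<X,\n H\>.
\]
Apply this to $N_\e$ and let $\e\to0$ to obtain \eqref{Jac}. The last assertions follow from \eqref{Jac}, \eqref{T min} and $\dv X=nV$.
\end{proof}

\section{An integral inequality}\label{sec 3}

The following is the formula of Li and Xia \cite[Theorem 1.1 and Corollary 5.1]{LX}, written for $f=Vw$. We include a short proof.

\begin{prop}[Li--Xia]\label{Reilly}
Let $D$ be a compact smooth domain on which $V>0$. For $w\in C^\infty(D)$, put $A=A[w]$, and put $\psi=Vw_\nu$ on $\p D$. Then
\begin{multline}\label{Reilly eq}
\int_DV\big((\tr A)^2-|A|^2\big)-V^3Q(\bn w,\bn w)\\
=\int_{\p D}VH\psi^2-2V^2\<\n\psi,\n w\>+V^3B(\n w,\n w).
\end{multline}
\end{prop}

\begin{proof}
The field $X=V^2\bn w$ satisfies
\begin{equation}\label{LX}
\Lie_X\bar g=2VA,\qquad\dv X=V\tr A .
\end{equation}
Since $A=\bn^2(Vw)-w\bn^2V$, the Ricci identity gives $\dv A-d\tr A=VQ(\bn w,\cdot)$. Hence the integrand on the left of \eqref{Reilly eq} is the divergence of $(\tr A)X-A(X)$. The normal component of this field is $V\psi\tr_{\p D}A-V^2A(\nu,\n w)$. By the Gauss--Weingarten formulas, for $Y$ tangent to $\p D$,
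\begin{align*}
\tr_{\p D}A&=V^{-1}\dv_{\p D}(V^2\n w)+H\psi,\\
A(\nu,Y)&=Y(\psi)-VB(Y,\n w).
\end{align*}
One integration by parts on $\p D$ gives \eqref{Reilly eq}.
\end{proof}

We treat two cases together:
\begin{itemize}
\item[(I)] $H>0$ on $\S$, and $\cH:=H$;
\item[(II)] $B\ge0$ on $\S$, and $\cH:=\int_\S HV\big/\int_\S V>0$.
\end{itemize}
As in \cite{FP}, we keep track of a remainder, namely
\[
R_D(w)=\int_DV|A[w]-\bar g|^2+\int_\S V\cH\Big(Vw_\nu-\frac{n-1}{\cH}\Big)^2+\int_\S V^3B(\n w,\n w).
\]

\begin{prop}\label{two}
Let $D$ be a compact connected smooth domain on which $V>0$, with $\p D=\S\sqcup S$ oriented by the outward normal and $\S\ne\emptyset$. Assume {\rm(I)} or {\rm(II)} on $\S$, and $B>0$ on $S$. For each $\xi\in C^\infty(S)$ there is $w\in C^\infty(D)$, with $w|_\S=0$ in case {\rm(I)} and $\int_\S w=0$ in case {\rm(II)}, such that
\[
\int_\S\frac V\cH-\frac n{n-1}\int_DV-\int_SV\big(2\xi+H\xi^2-B^{-1}(\n\xi,\n\xi)\big)\ge\frac{R_D(w)}{(n-1)^2}.
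\]
All three terms of $R_D(w)$ are nonnegative.
\end{prop}

\begin{proof}
Solve
\[
\dv(V^2\bn w)=nV\ \text{ in }D,\qquad\psi=Vw_\nu=-(n-1)\xi\ \text{ on }S .
\]
On $\S$ we prescribe $w=0$ in case (I). In case (II) we prescribe $\psi=c$ on $\S$, where the constant $c$ is fixed by the compatibility condition, and we normalize $\int_\S w=0$. Both problems are uniformly elliptic and have solutions smooth up to the boundary. In both cases
\begin{equation}\label{eq1}
n\int_DV=\int_\S V\psi-(n-1)\int_SV\xi .
\end{equation}

Since $\tr A=n$, we have $(\tr A)^2-|A|^2=n(n-1)-|A-\bar g|^2$. On $\S$ the middle boundary term of \eqref{Reilly eq} vanishes, and $\int_\S VH\psi^2=\int_\S V\cH\psi^2$. On $S$,
\[
V^3B(\n w,\n w)-2V^2\<\n\psi,\n w\>\ge-VB^{-1}(\n\psi,\n\psi).
\]
As $Q\ge0$, \eqref{Reilly eq} gives
\begin{multline*}
n(n-1)\int_DV\ge\int_DV|A-\bar g|^2+\int_\S\big(V\cH\psi^2+V^3B(\n w,\n w)\big)\\
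+(n-1)^2\int_SV\big(H\xi^2-B^{-1}(\n\xi,\n\xi)\big).
\end{multline*}
Subtract $2(n-1)$ times \eqref{eq1} and complete the square in $\psi$ on $\S$.
\end{proof}

To pass to the limit in the case of equality we need an estimate of Korn type.

\begin{lemm}\label{Korn}
Let $D$ be a compact connected smooth domain on which $V>0$, and let $\S$ be a nonempty union of components of $\p D$. There is a constant $C$ such that all $u\in W^{2,2}(D)$ with $\int_\S u=0$ satisfy
\[
\|u\|_{W^{2,2}(D)}\le C\big(\|A[u]\|_{L^2(D)}+\|u_\nu\|_{L^2(\S)}\big).
\]
\end{lemm}

\begin{proof}
Otherwise there are $u_i$ of norm one for which both norms on the right tend to zero. A subsequence converges in $W^{1,2}$, and then in $W^{2,2}$ by the definition of $A$. The limit $u\ne0$ satisfies $A[u]=0$, so it is smooth, and $u_\nu=0$ on $\S$. Thus $du=0$ at a maximum point of $u|_\S$. Along any curve, $A[u]=0$ is a homogeneous linear ODE for $du$. Hence $du\equiv0$ and $u=0$, a contradiction.
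\end{proof}

\begin{theo}\label{main}
Let $\O$ enclose $N$, and assume {\rm(I)} or {\rm(II)}. Then
\begin{equation}\label{main ineq}
\frac n{n-1}\int_\O V+\T(N)\le\int_\S\frac V\cH .
\end{equation}
If equality holds, there is $w\in C^\infty(\O\setminus N)$ with $A[w]=\bar g$ such that
\[
Vw_\nu=\frac{n-1}{\cH}\quad\text{and}\quad B(\n w,\n w)=0\quad\text{on }\S .
\]
In case {\rm(I)}, moreover, $w=0$ on $\S$.
\end{theo}

\begin{proof}
If $N=\emptyset$, this is Proposition \ref{two} with $S=\emptyset$. Otherwise let $\O_\e=\O\setminus\{r<\e\}$, which is connected for small $\e$. Its outward normal on $N_\e$ is $-\p_r$, so \eqref{expand} gives
\[
H=-H_N-q\e+O(\e^2),\qquad B=\big(\e^{-1}+O(1)\big)g>0\qquad\text{on }N_\e .
\]
Identify $N_\e$ with $N$, and let $J_\e(z)$ be the integral over $S=N_\e$ in Proposition \ref{two} for $\xi=z/\e$. If $z\in W^{1,2}(N)$ and $H_Nz=0$, the term containing $H_N$ drops out, and
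\[
J_\e(z)=J(z)+O(\e)\|z\|^2_{W^{1,2}} .
\]
For fixed $\e$, the functional $J_\e$ is continuous on $W^{1,2}(N)$. Hence there are $\e_j\to0$ and $z_j\in C^\infty(N)$ with $J_{\e_j}(z_j)\to\T(N)$, whether or not $\T(N)$ is finite. Proposition \ref{two} provides $w_j$ with
\[
\int_\S\frac V\cH-\frac n{n-1}\int_{\O_{\e_j}}V-J_{\e_j}(z_j)\ge\frac{R_{\O_{\e_j}}(w_j)}{(n-1)^2}\ge0 .
\]
Letting $j\to\infty$ proves \eqref{main ineq}.

If equality holds, each term of $R_{\O_{\e_j}}(w_j)$ tends to zero. By Lemma \ref{Korn}, applied to $w_i-w_j$, the sequence is Cauchy in $W^{2,2}(\O_\delta)$ for each small $\delta>0$. The limit $w$ satisfies $A[w]=\bar g$. This equation expresses $\bn^2w$ through $dw$, so $w$ is smooth on $\O\setminus N$. The boundary conditions follow from the trace theorem.
\end{proof}

\section{Heintze--Karcher type inequality}\label{sec 4}

We first describe the solutions of $A[w]=\bar g$. That such an equation makes $V^{-2}\bar g$ a warped product was observed and used in \cite{BFP}. We work mainly with the conformal field $V^2\bn w$, which remains regular at $N$.

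\begin{prop}\label{struct}
Let $\O$ enclose $N$, with $\T(N)<\infty$. Suppose that $w\in C^\infty(\O\setminus N)$ satisfies $A[w]=\bar g$, and that $w_\nu>0$ on $\S$. Then $\S$ is connected, and $N$ is either empty or connected and totally geodesic. If $w$ is constant on $\S$, then $\O$ is a model domain, and $\p_t=V^2\bn w$ extends smoothly to $\O$.
\end{prop}

\begin{proof}
\emph{Step 1: the horizon.}
By \eqref{LX}, $X=V^2\bn w$ satisfies \eqref{conf}, so it is smooth on $\O$ by Lemma \ref{lem X}. Since $V^{-2}X^\flat$ is closed, $V\,dX^\flat=2\,dV\wedge X^\flat$. On $N$ this gives $X=\zeta\p_r$ for some function $\zeta$. The tangential part of \eqref{conf} and equation \eqref{Jac} now read
\[
\zeta h_N=0,\qquad L\zeta=(n-1)\k>0 .
\]
By the second equation, $\zeta$ does not vanish on any open set. So $h_N=0$, and Lemma \ref{lem X} gives $\zeta=(n-1)\k\varphi>0$.

\emph{Step 2: the flow of $X$.}
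The field $X$ points strictly inward along $N$ and strictly outward along $\S$. Fix a collar of $N$ on which $X(r)$ has a positive lower bound. The function $w$ increases along nonconstant orbits. At a zero of $X$ we have $\bn^2w=\bar g/V$ and $\bn X=V\,\mathrm{Id}$. Thus every zero is a source of $X$ and a strict local minimum of $w$.

A backward orbit cannot leave through $\S$. If it enters the collar, it reaches $N$ in finite time. If not, $w$ is bounded along it, so it accumulates at a zero of $X$ and therefore converges to that zero. This partitions $\O$ into nonempty relatively open sets, one for each component of $N$ and one for each zero. Since $\O$ is connected, either $N$ is nonempty and connected and $X$ has no zero, or $N=\emptyset$ and $X$ has exactly one zero $p$.

A nonconstant forward orbit leaves the collar for good and cannot accumulate at a local minimum of $w$. So it reaches $\S$ in finite time. The flow therefore identifies $\S$ with $N$, or with a small sphere about $p$. In particular, $\S$ is connected.

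\emph{Step 3: the metric.}
Let $w$ be constant on $\S$, so that $X\perp\S$. Flowing $\S$ backward gives coordinates $(t,x)$ on $\{X\ne0\}$ with $X=\p_t$. Put $W=1/|X|$. By \eqref{conf}, $X(|X|^2)=2V|X|^2$. Hence $V=-W_t/W$, and $X$ is a unit Killing field of $W^2\bar g$. As it is normal to $\S$, we obtain
\[
W^2\bar g=dt^2+\g,
\]
with $\g$ independent of $t$. If $N\ne\emptyset$, then $X\perp N$ shows that $t$ is constant on $N$, and we take this constant to be $0$. If $N=\emptyset$, then $t$ ranges over a half-line $(-\infty,t_1]$. In both cases
\begin{equation}\label{dw}
dw=V^{-2}X^\flat=W_t^{-2}\,dt .
\end{equation}
This form is closed and the slices are connected, so $W_t$ depends only on $t$. Thus $W=a(t)+b(x)$, which is \eqref{model}.

\emph{Step 4: the center.}
Let $N=\emptyset$. Put $\l=-1/a'=|X|/V$, which decays exponentially as $t\to-\infty$, and put $\rho=\int_{-\infty}^t\l\,dt$. Then
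\begin{equation}\label{optical}
\tilde g:=V^{-2}\bar g=d\rho^2+\l^2\g,\qquad V^{-1}=\l\,(a+b).
\end{equation}
So $(\rho,x)$ are geodesic polar coordinates about $p$ for the smooth metric $\tilde g$, and we may regard $x$ as a $\tilde g$-unit vector at $p$. As $\rho\to0$,
\[
\frac{d\l}{d\rho}=X(\log\l)=V-\frac{X(V)}V\longrightarrow V(p).
\]
Hence $V(p)^2\g$ is the unit round metric. Now take the difference of the second identity in \eqref{optical} at $(\rho,x)$ and at $(\rho,x')$, divide by $\rho$, and let $\rho\to0$. We get
\[
V(p)\big(b(x)-b(x')\big)=d(V^{-1})_p(x-x'),
\]
so $b$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HK}]
The inequality is case (I) of Theorem \ref{main}. If equality holds, that theorem and Proposition \ref{struct} show that $\O$ is a model domain.

Conversely, let $\O$ be a model domain. The field $X=\p_t$ satisfies \eqref{conf}, and the slices have $h=-a'g$. Therefore
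\[
(n-1)\frac VH=\frac1{a+b}=\<X,\nu\>\quad\text{on }\S .
\]
In case (M1) we have $a'(0)=0$, because $V=0$ on $N$. So $N$ is minimal, and \eqref{flux} is equality in \eqref{HK ineq}. In case (M2) the flux of $X$ through a slice is $\int(a+b)^{-n}dA_\g$. Its integral in $t$ is the volume of $\O$, so it tends to zero along a sequence $t\to-\infty$. The divergence theorem then gives equality in \eqref{HK ineq}.
\end{proof}

To make $\S$ connected in Theorem \ref{opt} we attach thin mean convex tubes. Mean convex handles go back to Lawson and Michelsohn \cite{LM}. Since we must also control $\int V/H$, we give a construction.

\begin{lemm}\label{tube}
Let $\O_0$ be a compact smooth region, not necessarily connected, with $\p\O_0=\S_0\sqcup N$, where $\S_0$ lies in the interior of $M$ and has $H>0$. Let $\Gamma$ be an embedded arc in the interior of $M$ which meets $\O_0$ only at its endpoints, and orthogonally. Then for small $\eta>0$ one can attach a tube to $\O_0$, inside any given neighborhood of $\Gamma$, so that the new boundary $\S_\eta$ has $H>0$ and
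\[
\limsup_{\eta\to0}\int_{\S_\eta}\frac VH\le\int_{\S_0}\frac VH .
\]
\end{lemm}

\begin{proof}
Take Fermi coordinates along a slight prolongation of $\Gamma$, and straighten $\S_0$ near the two endpoints. This gives coordinates $(x,s)\in\mathbb R^{n-1}\times\mathbb R$, with $\rho=|x|<\rho_0<1$, in which $\bar g_{ij}=\delta_{ij}+O(\rho)$ and $\O_0=\{|s|\ge\ell\}$. Let $\chi(\rho)$ be smooth and nondecreasing, equal to $\log\rho$ near $0$ and to $0$ for $\rho\ge\rho_0/2$. Inside the chart, replace $\O_0$ by the union of the axis and $\{\Phi\le0\}$, where
\[
\Phi=\ell^2-s^2+\eta\chi(\rho).
\]
With Euclidean derivatives and norms, $|D\Phi|^2=4s^2+(\eta\chi')^2$. This is bounded below on $\{\Phi=0\}$ uniformly for small $\eta$, because $|s|\le\ell/2$ forces $\rho\le e^{-3\ell^2/(4\eta)}$ there.

Put $\omega=D\Phi/|D\Phi|$ and $\omega_\rho=\eta\chi'/|D\Phi|\in[0,1]$. The mean curvature of $\{\Phi=0\}$ has the form
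\[
H=\alpha^{ij}\frac{\Phi_{ij}}{|D\Phi|}+\beta,\qquad\alpha^{ij}=\delta_{ij}-\omega_i\omega_j+O(\rho),
\]
where $\alpha^{ij}$ and $\beta$ are smooth functions of the point and of $\omega$. Write $H=E_1+E_2$ with $E_2=\eta\,\alpha^{ij}\chi_{ij}/|D\Phi|$. Then $E_1$ is uniformly bounded. Where $\chi=\log\rho$,
\[
E_2=\frac{\omega_\rho}\rho\big(n-3+\omega_\rho^2+O(\rho)\big)\ge\frac{\omega_\rho^3}\rho-C\omega_\rho,
\]
and elsewhere $E_2=O(\eta)$.

On $\{\rho\ge\eta^{4/5}\}$, both $\eta\chi$ and $\eta\chi'$ tend to zero uniformly. There $\S_\eta$ consists of two graphs over $\S_0$ with $C^1$ norm $o(1)$. Thus $E_1=H_{\S_0}+o(1)$ and $H\ge H_{\S_0}-o(1)$.

On $\{\rho\le\eta^{4/5}\}$ we have $\omega_\rho\ge c\eta^{1/5}$, so $H\ge c^3\eta^{-1/5}-C\to\infty$. This part is a hypersurface of revolution whose profile has bounded length, so its area tends to zero. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
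By Theorem \ref{HK}, the infimum is at least $(n-1)\T(N)$. For the reverse inequality we may assume $\T(N)<\infty$. If $N=\emptyset$, small geodesic balls suffice.

Otherwise fix a large $m$ and consider the region $\{r\le\e\varphi_m\}$, with $\varphi_m$ as in Lemma \ref{lem T}. On the graph $r=\e\varphi_m$,
\[
V=\e\k\varphi_m+O(\e^2),\qquad H=H_N+\e L\varphi_m+O(\e^2).
\]
By Lemma \ref{lem N}, $H_N\ge0$, and $L\varphi_m=L_m\varphi_m=1$ on $\{H_N=0\}$. Outside any neighborhood of this set, $H_N$ has a positive lower bound. Hence $H\ge\e(1-o(1))$ uniformly as $\e\to0$, and
\[
\limsup_{\e\to0}\int_{\{r=\e\varphi_m\}}\frac VH\le\int_N\k\varphi_m .
\]
The complement of this collar in the interior of $M$ is connected, and $n\ge3$. So we can join the components of the collar by disjoint arcs. By Lemma \ref{tube}, the region and its outer boundary can be made connected with an arbitrarily small increase of $\int V/H$. Since $\int_\O V\ge0$, the infimum is at most $(n-1)\int_N\k\varphi_m$. Let $m\to\infty$ and use Lemma \ref{lem T}.
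\end{proof}

\begin{proof}[Proof of Theorem \ref{Alex}]
(i) By Theorem \ref{HK}, $\T(N)<\infty$. Since $H$ is constant, \eqref{Mid} and \eqref{flux} give equality in \eqref{HK ineq}. So $\O$ is a model domain.

(ii) Let $\S$ be the hypersurface and let $X=\p_t$. As $M$ is homeomorphic to $[0,1)\times N$, $\S$ is homologous mod $2$ either to $N$ or to zero. So it bounds a compact connected domain $\O$, either together with $N$ or alone. The flux of $X$ through $\S$ is positive, because $\dv X=nV$ and $\<X,\p_r\>>0$ on $N$. By \eqref{Mid}, $H>0$. Also $a'(0)=0$, so $N$ is minimal. By (i), $\O$ is a model domain with respect to some coordinate $\hat t$. By Proposition \ref{struct}, $\hat X=\p_{\hat t}$ is smooth on $\O$. The difference $X-\hat X$ is a Killing field.

Suppose $\p\O=\S\sqcup N$. Both fields are normal to $N$, so both equal $(n-1)\k\varphi\,\p_r$ there by Lemma \ref{lem X}. The skew-symmetric map $\bn(X-\hat X)$ vanishes on $TN$, so it is zero along $N$. Hence $X=\hat X$ on $\O$. Thus $X\perp\S$, and $\S$ is a slice.

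Suppose $\p\O=\S$, so that $\hat X(p)=0$ at some point $p$. We claim that $X$ and $\hat X$ are linearly independent on a dense open set. If $\hat X=fX$ on an open set, then
\[
2V(1-f)\bar g=df\otimes X^\flat+X^\flat\otimes df .
\]
The right side has rank at most two, so $f=1$. Then $X=\hat X$ on all of $\O$, which is false at $p$. This proves the claim.

As in \eqref{optical}, $\tilde g=V^{-2}\bar g$ is a warped product in both coordinate systems. So its sectional curvature is a function $K(t)$ on planes containing $X$, and a function $\hat K(\hat t)$ on planes containing $\hat X$. Where the fields are independent, $K(t)=\hat K(\hat t)$, and $dt,d\hat t$ are independent. Hence $\hat K$ is constant.

Now use the coordinates \eqref{optical} of the model structure centered at $p$. We have $\l=V(p)\sigma(\rho)$, where $\sigma''=-\hat K\sigma$, $\sigma(0)=0$ and $\sigma'(0)=1$. So $(\O,\tilde g)$ is a geodesic ball of constant curvature $\hat K$. Integrating $da/d\rho=-\l^{-2}$ gives
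\[
V^{-1}=V(p)^{-1}\sigma'(\rho)+\sigma(\rho)\big(\<v,x\>+c\big)
\]
for a vector $v$ and a constant $c$. Differentiability at $p$ forces $c=0$. Thus $\tilde\n^2V^{-1}=-\hat KV^{-1}\tilde g$. By the conformal transformation law, $\bar g=V^2\tilde g$ is Einstein. Being conformally flat, it has constant curvature. By Liouville's theorem, its developing map is a M\"obius transformation of the round ball $(\O,\tilde g)$. Hence $(\O,\bar g)$ is a geodesic ball in a space form.
\end{proof}

\section{Minkowski type inequality}\label{sec 5}

\begin{proof}[Proof of Theorem \ref{Mink}]
Case (II) of Theorem \ref{main} gives \eqref{Mink ineq}, and it provides $w$ when equality holds. Conversely, suppose that $A[w]=\bar g$ and that $Vw_\nu=c$ on $\S$. The field $X=V^2\bn w$ satisfies \eqref{conf} and $\<X,\nu\>=cV$. By \eqref{Mid},
\[
c\int_\S HV=(n-1)\int_\S V,
\]
so $c>0$. By Proposition \ref{struct}, $\S$ is connected and $N$ is minimal or empty. Then \eqref{flux} gives
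\[
c\int_\S V=n\int_\O V+(n-1)\T(N).
\]
Eliminating $c$, we obtain equality in \eqref{Mink ineq}.

On a model domain $H$ is constant, so equality in \eqref{HK ineq} is also equality in \eqref{Mink ineq}. Finally, suppose that equality holds and that $B>0$ somewhere. Take $w$ from Theorem \ref{main}, and let $U$ be a component of the open set $\{B>0\}\subset\S$. As in \cite{LX}, we show that $U$ is closed. On $U$ we have $\n w=0$, so the tangential part of $A[w]=\bar g$ reads $ch=g$. Hence
\begin{equation}\label{Bmu}
cVB=\mu g\ \text{ on }U,\qquad\text{where }\mu=V\big(1-\<\bn V,\bn w\>\big).
\end{equation}
The equation $A[w]=\bar g$ also gives $d(V^2|\bn w|^2)=2\mu\,dw$, and so $d\mu\wedge dw=0$. Along $U$, the form $dw$ is normal and nonzero. Thus $\mu$ is a positive constant on $U$. By \eqref{Bmu}, $B>0$ on the closure of $U$. Therefore $U=\S$, $w$ is constant on $\S$, and $\O$ is a model domain by Proposition \ref{struct}.
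\end{proof}

\section{Examples}\label{sec 6}

We first compute $Q$ for \eqref{model}. Put $g_0=dt^2+\g$ and $W=a+b$, and let $D$ and $\Delta_0$ refer to $g_0$. The formulas for a conformal change of metric give
\begin{align*}
\Ric&=\Ric_\g+(n-2)\frac{D^2W}W+\Big(\frac{\Delta_0W}W-(n-1)\frac{|DW|^2}{W^2}\Big)g_0,\\
\frac{\bn^2V}V&=\frac{a'''}{a'}\,dt^2-\frac{D^2W}W-\Big(\frac{a''}W-\frac{|DW|^2}{W^2}\Big)g_0 .
\end{align*}
Since $D^2W=a''dt^2+\n^2_\g b$, it follows that
\begin{equation}\label{Q}
Q=\Ric_\g+\frac{a'''}{a'}\,\g+\frac{n-1}{a+b}\big(\n^2_\g b-a''\g\big).
\end{equation}
The slices have $H=-(n-1)a'$ and $B=(a''/V)\,g$.

\begin{exam}\label{ex 1}
Let $(N,\g)$ be closed and connected with $\Ric_\g\ge0$, and let $b>0$ be any smooth function with $\n_\g^2b\ge-\g$. Take $a=-t^2/2$ on $M=\{0\le t<\sqrt{2b(x)}\}$. By \eqref{Q}, this is a complete sub-static manifold with horizon $N$. Every domain $\{t\le t_1\}$ with $0<t_1^2<2\min b$ gives equality in \eqref{HK ineq}. Here
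\[
\k=1,\qquad\varphi=\frac1{(n-1)b},\qquad q=(n-1)\big(b+|\n b|_\g^2\big)-b\,\Delta_\g b .
\]
If $b$ is not constant, then neither is $\varphi$, and hence neither is $q$. So $\bar g$ is not of the form $dr^2+\l(r)^2g_N$, and the inequality of \cite{FP} is strict for every domain. On a flat torus we can also arrange $\Delta_\g b>n-1$ at a minimum point of $b$. Then $q<0$ at that point, and \cite[Theorem 1.3]{LX} does not apply.
\end{exam}

\begin{exam}\label{ex 2}
Let $\g$ be the unit round metric and let $m>e>0$. Let $a$ decrease from the first positive zero of
\[
F(y)=y^2-2my^n+e^2y^{2n-2}
\]
according to $a'^2=F(a)$. For $b=0$ this is the Reissner--Nordstr\"om manifold, and \eqref{Q} gives $Q=(n-1)(n-2)e^2a^{2n-4}\g$. Fix $t_1$ so large that $a''(t_1)=F'(a(t_1))/2>0$. For every $b$ that is small enough in $C^2$, the triple remains sub-static on a neighborhood of $[0,t_1]\times\mathbb S^{n-1}$, and $B>0$ on $\{t=t_1\}$. So equality in \eqref{Mink ineq} also occurs outside warped products.
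\end{exam}

\begin{exam}\label{ex 3}
Let $\g$ be the unit round metric, let $b=0$, and let $a'^2=a^2+E(a)$ with $a\in(0,\infty)$. Here $E$ is smooth, convex and nonincreasing, $E(y)=2-2y$ for $y\le2$, and $E$ is constant for large $y$. By convexity, $y^2+E(y)\ge1$. By \eqref{Q},
\[
Q=\frac12\Big(E''(a)-\frac{n-1}aE'(a)\Big)\g\ge0 .
\]
In the variable $s=1/a$ we have $\bar g=V^{-2}ds^2+s^2\g$ and $V^2=1+s^2E$. So the metric closes up smoothly at $s=0$.

On $\{a<2\}$, write $a=1+\cot\rho$. Then
\[
\tilde g=V^{-2}\bar g=d\rho^2+\sin^2\!\rho\;\g,\qquad V^{-1}=\sin\rho+\cos\rho .
\]
The radial solution of $A[w]=\bar g$ given by \eqref{dw} satisfies $dw=sV^{-3}ds$, so it is smooth at $s=0$. Up to a constant, it equals $-\cos\rho$ on $\{a<2\}$.

Let $\S$ be a great sphere of $\tilde g$ which is close to $\{\rho=\pi/2\}$ but different from it. The second fundamental form with respect to $\tilde g$ is $B/V$, so $B=0$ on $\S$. Since $w$ is a linear function on the round sphere, its $\tilde g$-normal derivative $Vw_\nu$ is a constant $c>0$ on $\S$. We find
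\[
H=(n-1)\frac{V_\nu}V=(n-1)\,c\,(1-\cot\rho)>0 .
\]
By Theorem \ref{Mink}, equality holds in \eqref{Mink ineq} for the domain bounded by $\S$. But $H$ is not constant, so this is not a model domain.
\end{exam}

\end{document}
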